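\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A short proof of the variational formula for the speed of fronts with doubly nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benguria and Depassier expressed the minimal speed of the fronts of $u_t=(|(u^m)_x|^{p-2}(u^m)_x)_x+f(u)$ as the supremum of an integral quotient. We give a short, self-contained proof of their theorem, including the existence and uniqueness of the maximizer for $m(p-1)>1$ and an explicit maximizing sequence for $m(p-1)=1$. Our trial functions come from the phase plane trajectories whose speed is below the minimal one. These trajectories miss the singular point at the origin, so no asymptotic analysis of the front is needed. The existence of the minimal front, its speed for $m(p-1)=1$, and the known upper and lower bounds are by-products of the argument.
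\end{abstract}

\section{Introduction}

This note concerns the travelling fronts of the equation
\begin{equation}\label{pde}
\partial_t u=\partial_x\bigl(|\partial_x u^m|^{p-2}\partial_x u^m\bigr)+f(u),
\qquad m>0,\quad p>1,\quad \gamma:=m(p-1)-1\ge 0,
\end{equation}
with a reaction term such that
\begin{equation}\label{hyp}
f\in C^1[0,1],\qquad f(0)=f(1)=0,\qquad f>0\ \text{in }(0,1),\qquad f\ \text{is concave}.
\end{equation}

For linear diffusion ($m=1$, $p=2$) the theory goes back to \cite{KPP,AW}. The $p$-Laplacian was treated in \cite{EGS,GS}, and the doubly nonlinear equation by Audrito and V\'azquez \cite{AV}. They proved that monotone fronts joining $0$ to $1$ exist exactly for the speeds $c\ge c_*$, for some $c_*>0$, and that for $\gamma=0$ this minimal speed equals
\begin{equation}\label{c0}
c_0:=p\,\bigl(m^2f'(0)\bigr)^{1/(m+1)}.
\end{equation}
Benguria and Depassier found an integral characterization of $c_*$, first for linear diffusion \cite{BD94,BD96} and later for \eqref{pde} \cite{BD18}. It reads
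\begin{equation}\label{vp}
c_*=\sup_g\; p\Bigl(\frac{m}{p-1}\Bigr)^{(p-1)/p}\,
\frac{\int_0^1(-g')^{1/p}\,(u^{m-1}f g)^{(p-1)/p}\,du}{\int_0^1 g\,du},
\end{equation}
where $g$ is positive, decreasing and integrable. Related variational methods have since been applied to equations with delay \cite{XJMY} and recast as optimal control problems \cite{CFB}.

The proof in \cite{BD18} rests on the phase plane analysis of \cite{AV}. For $\gamma>0$ it builds a maximizer through an auxiliary function, and it needs the asymptotics of the minimal front at its leading edge to show that this maximizer is admissible. For $\gamma=0$ it takes the value \eqref{c0} from \cite{AV}, and it evaluates a trial sequence by means of Beta functions and a remainder estimate.

Our aim is to prove the same theorem with none of these ingredients. We work with the speeds $c<c_*$, for which there is no front. The trajectory of such a speed misses the origin of the phase plane, and so it yields a bounded trial function whose quotient exceeds $c$. This gives the harder half of \eqref{vp} for all $\gamma\ge0$ at once. For $\gamma>0$ the maximizer is the limit of these functions, by Fatou's lemma. The only other tools are Young's inequality and Peano's existence theorem.

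Several of the ideas are borrowed. The lower bound by a trial function and the form of the optimal one are due to Benguria and Depassier \cite{BD94,BD96,BD18}, and uniqueness through the case of equality is noted in \cite{BD96}. The first order equation in the proof of Lemma~\ref{traj} is that of \cite{EGS}, and shooting from $u=1$ is standard for it. Trajectories that miss the origin also describe the waves of the Stefan problem, whose speeds were estimated with trial functions in \cite{BDS,CFB}. That a speed above the local one provides compactness is a familiar principle for pushed fronts \cite{LMN}. The contribution here is the use of the slow trajectories to prove \eqref{vp} and to obtain its maximizer.

Section~2 contains the theorem and its proof. In Section~3 we read off the bounds of \cite{BD18}. The routine passage to the phase plane is checked in the Appendix.

\section{Variational Principle}

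Let $q=p/(p-1)$ and $K(u)=m\,u^{m-1}f(u)$. The function $K$ is continuous on $[0,1]$ and positive in $(0,1)$. Along an increasing front $u=U(x+ct)$ we regard the flux $((U^m)')^{p-1}$ as a function $y$ of $u$. It satisfies
\begin{equation}\label{ode}
y'+K\,y^{1-q}=c,\qquad y>0\ \text{ in }(0,1),\qquad y(1)=0,
\end{equation}
with $y\in C[0,1]\cap C^1(0,1)$. A front of speed $c$ exists if and only if \eqref{ode} has a solution with $y(0)=0$ (see the Appendix). We define $c_*$ as the infimum of these speeds $c\ge0$, with $c_*=\infty$ if there are none.

Let $\D$ be the set of $g\in C^1(0,1)$ with $g\ge0$, $h:=-g'>0$ and $\int_0^1g\,du<\infty$. The quotient in \eqref{vp} is
\begin{equation}\label{J}
\J[g]=\frac{\int_0^1L_g\,du}{\int_0^1g\,du},\qquad
L_g:=(ph)^{1/p}(qKg)^{1/q}=\psi\,(uh)^{1/p}g^{1/q},
\end{equation}
where
\begin{equation}\label{psi}
\psi(u):=p\Bigl(\frac{m}{p-1}\Bigr)^{1/q}u^{\gamma/p}\Bigl(\frac{f(u)}{u}\Bigr)^{1/q}
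\end{equation}
is continuous on $[0,1]$. We write $M_b=\max_{[0,b]}\psi$.

\begin{theorem}[Benguria and Depassier \cite{BD18}]\label{main}
Let $m>0$, $p>1$, $\gamma\ge0$, and let $f$ satisfy \eqref{hyp}. Then $0<c_*<\infty$, fronts exist exactly for $c\ge c_*$, and
\[
c_*=\sup\{\J[g]: g\in\D\}.
\]
\begin{itemize}
\item[i)] If $\gamma>0$, the supremum is attained, and the maximizer is unique up to a constant factor.
\item[ii)] If $\gamma=0$, the functions $\varphi_\alpha(u)=\alpha u^{\alpha-1}$, $0<\alpha<1$, belong to $\D$, and $\lim_{\alpha\to0}\J[\varphi_\alpha]=c_*=c_0$.
\end{itemize}
\end{theorem}

All that we need to know about \eqref{ode} is the following.

\begin{lemma}\label{traj}
For each $c\ge0$, problem \eqref{ode} has a unique solution $y_c$, and
\begin{equation}\label{lip}
0\le y_{c_1}-y_{c_2}\le c_2-c_1\quad\text{on }[0,1],\qquad\text{for } 0\le c_1\le c_2 .
\end{equation}
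\end{lemma}

\begin{proof}
The problem $z'=q\,(c\,z_+^{1/p}-K)$, $z(1)=0$, has a continuous and sublinear right side, so by Peano's theorem it has a solution on $[0,1]$. At any point of $(0,1)$ where $z\le0$ we have $z'<0$, and from such a point $z$ could not return to the value $z(1)=0$. Hence $z>0$ in $(0,1)$, and $y=z^{1/q}$ solves \eqref{ode}.

Let $d$ be a solution of speed $c_1$ minus a solution of speed $c_2$, for any $c_1,c_2\ge0$. Since $y^{1-q}$ decreases with $y$, we have $d'\ge c_1-c_2$ wherever $d>0$. Integrating from such a point to the next zero of $d$, which exists because $d(1)=0$, we get $d\le(c_2-c_1)_+$. This gives uniqueness and both inequalities in \eqref{lip}.
\end{proof}

Thus $c\mapsto y_c(0)$ is continuous, nonnegative and nonincreasing, and $y_0(0)=(q\int_0^1K\,du)^{1/q}>0$. It follows that $c_*>0$, that $y_c(0)>0$ for $c<c_*$, and that $y_c(0)=0$ for $c\ge c_*$.

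\begin{proof}[Proof of Theorem~\ref{main}]
We use twice Young's inequality $A^{1/p}B^{1/q}\le A/p+B/q$, which is an equality exactly when $A=B$. Let $g\in\D$. Since $g$ is strictly decreasing, it is positive in $(0,1)$ and bounded near $1$, and $u\,g(u)\le\int_0^ug\to0$ as $u\to0$.

First take $A=uh$ and $B=g$. On $(0,b)$ this gives $L_g\le M_b\,\bigl(g-(ug)'/p\bigr)$, and therefore
\begin{equation}\label{Y1}
\int_0^bL_g\,du\le M_b\int_0^bg\,du,\qquad 0<b\le1 .
\end{equation}
Next take $A=ph\,y_c$ and $B=qKg\,y_c^{1-q}$. By \eqref{ode},
\begin{equation}\label{Y2}
L_g\le h\,y_c+Kg\,y_c^{1-q}=c\,g-(g\,y_c)' .
\end{equation}
Equality holds throughout $(0,1)$ if and only if $-g'/g=(q-1)Ky_c^{-q}$, that is, if and only if $g$ is a multiple of
\begin{equation}\label{gc}
g_c(u):=\exp\Bigl(-(q-1)\int_{1/2}^uK\,y_c^{-q}\,ds\Bigr).
\end{equation}
This function is positive and $C^1$ in $(0,1)$ with $g_c'<0$, so it belongs to $\D$ as soon as it is integrable.

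Let $0\le c<c_*$. Then $y_c(0)>0$, so $g_c$ is bounded and lies in $\D$. We integrate the equality in \eqref{Y2} and drop the positive term $g_c(0)y_c(0)$, which gives
\begin{equation}\label{slow}
\int_0^bL_{g_c}\,du>c\int_0^bg_c\,du-g_c(b)\,y_c(b),\qquad 0<b\le 1 .
\end{equation}
The last term vanishes for $b=1$, so $\J[g_c]>c$. As $c<c_*$ is arbitrary, this and \eqref{Y1} yield
\begin{equation}\label{upper}
c_*\le\sup_{\D}\J\le M_1<\infty .
\end{equation}

Now let $c=c_*$. From $y_{c_*}(0)=0$ and $y_{c_*}'<c_*$ we get $y_{c_*}\le c_*u$. Hence, for every $g\in\D$, the product $g\,y_{c_*}$ tends to zero at both ends of $(0,1)$. Integrating \eqref{Y2} we find
\begin{equation}\label{lower}
\J[g]\le c_*,\quad\text{with equality if and only if $g$ is a multiple of $g_{c_*}$.}
\end{equation}
Together, \eqref{upper} and \eqref{lower} prove that $c_*=\sup_\D\J$.

\medskip\noindent
\textbf{i) Case $\gamma>0$.} By \eqref{lower}, it only remains to show that $g_{c_*}$ is integrable near $0$. Since $\psi(0)=0<c_*$, we can fix $b\in(0,1)$ with $M_b<c_*$. For $M_b<c<c_*$, inequalities \eqref{Y1} and \eqref{slow} give
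\[
(c-M_b)\int_0^bg_c\,du\le g_c(b)\,y_c(b).
\]
As $c\uparrow c_*$, we have $y_c\to y_{c_*}$ uniformly by \eqref{lip}, and so $g_c\to g_{c_*}$ pointwise in $(0,1)$. Fatou's lemma gives $(c_*-M_b)\int_0^bg_{c_*}\,du\le g_{c_*}(b)\,y_{c_*}(b)<\infty$, as required.

\medskip\noindent
\textbf{ii) Case $\gamma=0$.} Now $1/(p-1)=m$ and $q=m+1$, so $\psi(u)=p\,(m^2f(u)/u)^{1/(m+1)}$. Since $f$ is concave, $M_1=\psi(0)=c_0$, and \eqref{upper} gives $c_*\le c_0$. The function $\varphi_\alpha$ lies in $\D$, has integral $1$, and satisfies $-u\varphi_\alpha'=(1-\alpha)\varphi_\alpha$. By \eqref{J}, the substitution $t=u^\alpha$ and bounded convergence,
\[
\J[\varphi_\alpha]=(1-\alpha)^{1/p}\int_0^1\psi(t^{1/\alpha})\,dt\longrightarrow\psi(0)=c_0\qquad\text{as }\alpha\to0 .
\]
Since $\J[\varphi_\alpha]\le c_*$, we conclude that $c_*=c_0$.
\end{proof}

\begin{remark}
The sequence used in \cite{BD18} is $\frac{\alpha}{1-\alpha}(u^{\alpha-1}-1)$. The same substitution shows that its quotient is
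\[
\int_0^1\psi(t^{1/\alpha})\Bigl(\frac{1-t^{(1-\alpha)/\alpha}}{1-\alpha}\Bigr)^{1/q}dt,
\]
which also tends to $\psi(0)$. The appendix of \cite{BD18} obtains this limit from a bound $f(u)-f'(0)u=O(u^{1+k})$ with $k>0$. That bound does not follow from \eqref{hyp}, as the example $f(u)=u-u/\log(e/u)$ shows. The argument above does not need it.
\end{remark}

\begin{remark}
Concavity was used only to get $M_1=\psi(0)$ in case ii). Without it we still have $c_*=\sup_\D\J$ and $\J[\varphi_\alpha]\to\psi(0)$, and the proof of i) applies whenever $\psi(0)<c_*$. So either $c_*>\psi(0)$ and there is a maximizer, unique up to a factor, or $c_*=\psi(0)$ and $\varphi_\alpha$ is a maximizing sequence. For linear diffusion this is essentially the alternative found in \cite{BD96}.
\end{remark}

\section{Upper and lower bounds on the speed for $\gamma\ge0$}

The two explicit estimates of \cite{BD18} need no further work. For $m=1$, $p=2$ they are the lower bound of Zeldovich and Frank-Kamenetskii and the upper bound of Aronson and Weinberger \cite{AW}.

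\begin{corollary}
Under the hypotheses of Theorem~\ref{main},
\[
\Bigl(\frac{mp}{p-1}\int_0^1u^{m-1}f\,du\Bigr)^{(p-1)/p}\le c_*\le
p\Bigl(\frac{m}{p-1}\Bigr)^{(p-1)/p}\sup_{0<u<1}\Bigl[u^\gamma\Bigl(\frac{f(u)}{u}\Bigr)^{p-1}\Bigr]^{1/p}.
\]
\end{corollary}

\begin{proof}
The left side is $y_0(0)=y_0(0)-y_{c_*}(0)$, which is at most $c_*$ by \eqref{lip}. The right side is $M_1$, so the upper bound is \eqref{upper}.
\end{proof}

\section*{Appendix}

Here we check the standard equivalence between fronts and solutions of \eqref{ode} with $y(0)=0$. A front of speed $c$ is a nondecreasing function $U:\mathbb{R}\to[0,1]$ with $U(-\infty)=0$, $U(+\infty)=1$ and $U^m\in C^1(\mathbb{R})$, whose flux $Y=((U^m)')^{p-1}$ satisfies
\[
(cU-Y)'=f(U).
\]
This is the weak form of \eqref{pde} for $u=U(x+ct)$.

Let $U$ be a front and let $I$ be the interval where $0<U<1$. On $I$ both $U$ and $Y$ are $C^1$. A zero of $Y$ in $I$ would give $U'=0$ and $Y'=-f(U)<0$, which is impossible because $Y\ge0$. So $U'=Y^{q-1}/(mU^{m-1})>0$ on $I$, and $y=Y\circ U^{-1}$ satisfies $y'=Y'/U'=c-Ky^{1-q}$ in $(0,1)$. At a finite end of $I$ we have $Y=0$, because $U^m$ has an extremum there. At an infinite end $Y$ has a limit, because $cU-Y$ is monotone, and the limit is $0$ because $U^m$ is bounded. Hence $y(0)=y(1)=0$.

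Conversely, let $y$ solve \eqref{ode} with $y(0)=0$. Define $U$ on an interval $I$ by
\[
\xi=\int_{1/2}^{U(\xi)}m\,s^{m-1}y(s)^{1-q}\,ds,
\]
and continue it by $0$ or $1$ beyond any finite end of $I$. Then $(U^m)'=y(U)^{q-1}$ on $I$. Since $y(0)=y(1)=0$, this holds on all of $\mathbb{R}$, so $U^m\in C^1(\mathbb{R})$ and $Y=y(U)$. The continuous function $cU-Y$ has derivative $f(U)$ on $I$, by \eqref{ode}, and trivially outside $\bar I$. As $f(U)$ is continuous, the same is true at the ends of $I$. Thus $U$ is a front.

\end{document}
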